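\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sym}{{\mathrm{sym}}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\begin{document}
\title{Classification of Generic Bifurcation Points\\
in Homogeneous Nonlinear Diffusion Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
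\maketitle

\begin{abstract}
Equilibrium diagrams of spatially homogeneous parabolic equations contain
branch points which persist under all small changes of the nonlinearity.
We classify them for the Ohta--Kawasaki, Cahn--Hilliard, and scalar
reaction-diffusion equations with Neumann conditions, on nonresonant boxes
of any dimension. For a generic nonlinearity $f(u)$, every degenerate
equilibrium has a one-dimensional kernel and is either a saddle-node or a
symmetry-breaking bifurcation point. The latter is transcritical exactly when
the critical mode has order three modulo the Fourier lattice of the
equilibrium. Otherwise it is a nondegenerate pitchfork. Neither the domain
nor the homogeneity of the equation is perturbed. The proof shows that, for a
sufficiently rough nonlinearity, averages over the level sets of an
equilibrium detect everything that its symmetries allow.

\bigskip\noindent
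{\bf AMS subject classifications:} Primary: 35B32, 37G40; Secondary: 35B06,
35K55, 37C20.

\bigskip\noindent
{\bf Keywords:} Generic bifurcation, hidden symmetry, transversality,
transcritical and pitchfork bifurcations, Ohta--Kawasaki equation
\end{abstract}

\tableofcontents

\section{Introduction}

Solution branches of a generic one-parameter problem may fold, but they do not
meet. Yet computed equilibrium diagrams of spatially homogeneous parabolic
equations contain many branch points, and changing the nonlinearity does not
remove them. On boxes with Neumann conditions the accepted explanation is
hidden symmetry. After even reflection, an equilibrium can be invariant under
Euclidean motions which do not preserve the box, and these can be lost along a
bifurcating branch~\cite{BVF,CGGKS,FMN}.

Breden, Sander, and Wanner~\cite{BSW}, building on~\cite{LSW,RSW}, certify
such points one at a time. Their method applies if the kernel is
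one-dimensional, lies outside a symmetry space containing the equilibrium, and
gives a nondegenerate zero of an extended system. They identify pitchforks by
case-by-case symmetry arguments, and transcritical points by a second
computer-assisted proof. This leaves open whether other persistent
bifurcations exist, and whether symmetry alone decides the type. We settle
both questions for generic nonlinearities:
\begin{itemize}
\item Every branch point breaks a symmetry. All other degenerate equilibria
are nondegenerate saddle-nodes.
\item The kernel is always one-dimensional, and the extended system
of~\cite{BSW} is nondegenerate at every branch point.
\item One arithmetic condition decides between transcritical and pitchfork
bifurcation, in every dimension.
\end{itemize}
Our first model is the Ohta--Kawasaki equation with a general nonlinearity,
\begin{equation}\label{ok}
\partial_t u=-\Delta\bigl(\Delta u+\lambda f(u)\bigr)-\lambda\sigma(u-\mu)
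\quad\mbox{in }\ \Omega=\prod_{l=1}^d(0,L_l),
\end{equation}
for functions of mean value $\mu$, with Neumann conditions for $u$ and
$\Delta u$. Here $\mu\in\R$ and $\sigma\ge0$ are fixed, and $\lambda>0$ is the
bifurcation parameter. The case $\sigma=0$ is the Cahn--Hilliard equation. The
second model is
\begin{equation}\label{rd}
\partial_t u=\Delta u+\lambda f(u)\quad\mbox{in }\ \Omega,
\end{equation}
again with Neumann conditions. We call $\Omega$ \emph{nonresonant} if
$L_1^{-2},\dots,L_d^{-2}$ are linearly independent over the rationals. This
holds for almost all side lengths.

Generic nondegeneracy is classical if $f$ may depend on the space variable, or
if the domain may be deformed~\cite{BP,Henry,ST}. Such perturbations destroy
the hidden symmetries, and with them the bifurcations of interest. For
$f=f(u)$ on a fixed domain, the classical results concern second-order
equations in one dimension~\cite{BC,JR,Pereira,SW}. In higher dimensions,
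properties which are generic for $f(x,u)$ can fail to be so for
$f(u)$, as Pol\'a\v cik~\cite{Polacik} showed for the transversality of
invariant manifolds. The obstacle in our problem is that a perturbation of $f$
only tests averages over level sets of $u$. A kernel function, or a product of
kernel functions, could have vanishing averages without any visible reason.

We overcome this by first proving transversality for nonlinearities of finite
and nowhere better smoothness. Regard the value of $u$ as time. Then the level
sets evolve by a control system with control $f$, and roughness of $f$ forces
every identity along this evolution to split into many. Openness then carries
the conclusion over to smooth and polynomial $f$. Several ingredients have
precedents. That generic controls detect all Lie brackets is a
finite-dimensional principle of Sontag~\cite{Sontag} and Coron~\cite{Coron}.
Smoothness of level sets for rough $f$ is due to Nadirashvili~\cite{Nad}. The
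link between algebras closed under the Laplacian and equidistant foliations
appears in~\cite{MR}, and Proposition~\ref{prop:tensor} plays the role of
Petri's condition in~\cite{Wendl}. The special role of order three is familiar
from bifurcations of periodic points~\cite{Meyer}.

Section~\ref{sec:general} states the transversality theorem, and
Section~\ref{sec:results} the resulting classification. The former is proved
in Section~\ref{sec:level} and the latter in Section~\ref{sec:type}. Two
auxiliary proofs are placed in the appendix. No computer assistance is used.

\section{A general transversality result}\label{sec:general}

This section describes the symmetries of an equilibrium and the reduced energy
near it. We then state which derivatives of that energy can be changed by
varying $f$.

\subsection{Symmetry spaces}

We identify functions on $\Omega$ with functions on
$\T=\prod_l\R/2L_l\Z$ which are even in each variable. Equilibria solve
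\begin{equation}\label{system}
\Delta u+\lambda f(u)=V,\qquad \Delta V=-\lambda\sigma(u-\mu).
\end{equation}
For~\eqref{ok} the mean of $u$ is $\mu$, and for~\eqref{rd} we set $\sigma=0$
and $V=0$. With $F'=f$, equilibria are the critical points of
\[
E(u)=\int_\T\Bigl(\tfrac12|\nabla u|^2-\lambda F(u)
+\tfrac12\lambda\sigma|\nabla\Delta^{-1}(u-\mu)|^2\Bigr).
\]
Let $L$ be the Hessian of $E$ and $N$ its kernel. The equilibrium is
\emph{degenerate} if $N\ne\{0\}$. Elements of $N$ solve
\begin{equation}\label{linear}
\Delta\psi+\lambda f'(u)\psi=\psi_V,\qquad\Delta\psi_V=-\lambda\sigma\psi .
\end{equation}
By unique continuation~\cite{Aron}, two solutions of~\eqref{system}, or
of~\eqref{linear}, which agree on an open set agree on $\R^d$.

Index the Fourier modes on $\T$ by $\Z^d$. The \emph{Fourier lattice}
$\Lambda\subset\Z^d$ of $u$ is the group generated by the indices of its
nonzero coefficients. It is invariant under sign changes of the coordinates.
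Hence $u$ depends on exactly $q=\operatorname{rank}\Lambda$ coordinates. We
write points as $(x,y)\in\R^q\times\R^{d-q}$, with $u=u(x)$.

Let $\Gamma$ be the group of Euclidean motions of $\R^q$ preserving $u$. Its
translations form the lattice $T$ dual to $\Lambda$. Only finitely many linear
parts occur, since they preserve $T$. If $x\mapsto Mx+b$ lies in $\Gamma$,
conjugating $x\mapsto-x$ gives $2b\in T$. Thus there are only countably many
possible groups $\Gamma$, and the period lattice of $\T$ in the variables $x$
has finite index in each. We write $\sum_\gamma$ for a sum over its cosets.
Let $X_\sym$ consist of the $\Gamma$-invariant functions which are independent
of $y$, and put $N_\sym=N\cap X_\sym$.

If $\Omega$ is nonresonant, the length of a frequency determines it up to
signs. As $\Lambda$ contains a nonzero multiple of each of the $q$ coordinate
vectors, all linear parts are diagonal. Then $\Gamma$ is generated by $T$ and
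the coordinate reflections, and $X_\sym$ consists of the even functions with
spectrum in $\Lambda$.

An even function has \emph{class} $m\in\Z^d$ if its spectrum lies in the
cosets $m'+\Lambda$, where $m'$ runs through the sign changes of $m$. Since
$L$ preserves classes, $N$ is spanned by functions which have a class. Such a
function has the form $\phi(x,0)\tau(y)$, where $\tau$ is a product of
cosines. We call the number $\eta\ge0$ with $-\Delta\tau=\eta\tau$ its
\emph{transverse eigenvalue}.

\subsection{The reduced energy}\label{sec:reduction}

Fix $R>1$ and an integer $k\ge d+20$. Let $\cF=C^k[-R-1,R+1]$, and consider
equilibria with $|u|\le R$.

Let $u_0$ be a degenerate equilibrium for $(f_0,\lambda_0)$. If it is
nonconstant, choose an open interval $I$ whose closure consists of regular
values in its range. Choose also a smooth $\beta\ge0$ which vanishes near
$\bar I$, with $\beta(u_0)\not\equiv0$. If $u_0$ is constant, take $\beta=1$.
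By unique continuation, the form
$\langle\phi,\psi\rangle_\beta=\int\beta(u_0)\phi\psi$ is positive definite on
$N$. For small $\xi\in N$ we seek critical points of $E$ subject to
\[
\langle u-u_0-\xi,\phi\rangle_\beta=0\qquad\mbox{for all }\phi\in N .
\]
The Lagrange multiplier adds an element of $\beta(u_0)N$ to the first equation
in~\eqref{system}. The linearized problem is Fredholm of index zero. It is
injective, since testing with $N$ shows that the multiplier vanishes, and the
constraint then excludes $N$. The implicit function theorem in $C^{9,1/2}(\T)$
gives a unique solution $u_\xi$ near $u_0$, of class $C^{k-8}$ in
$(f,\lambda,\xi)$. The \emph{reduced energy} $\cE(f,\lambda,\xi)=E(u_\xi)$ has
the following properties.
\begin{itemize}
\item[(R1)] Equilibria near $u_0$ correspond to critical points of
$\cE(f,\lambda,\cdot)$, and their kernels to the kernels of its Hessian. At
the base point, $\partial_\phi u_\xi=\phi$.
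\item[(R2)] Up to a constant, the derivative of $\cE$ with respect to $f$ in
the direction $\chi'$ is $-\lambda\int\chi(u_\xi)$.
\item[(R3)] Near its level sets with values in $I$, the function $u_\xi$
solves~\eqref{system} exactly.
\item[(R4)] Nearby equilibria which lie in $X_\sym$ have $\xi\in N_\sym$.
\end{itemize}
The first two are standard, and the third is the reason for introducing
$\beta$. For (R4), note that averaging over $\Gamma$ and $y$ is the orthogonal
projection onto $X_\sym$. It preserves $N$ and commutes with multiplication by
$\beta(u_0)$.

\subsection{A sufficient condition for transversality}

Put $\cG_1=\{u\}$ and
$\cG_{l+1}=\cG_l\cup\{\nabla a\cdot\nabla b:a,b\in\cG_l\}$.

\begin{definition}[Wild nonlinearities]
A function $f\in\cF$ is \emph{wild} if
\begin{itemize}
\item[(W1)] it is not of class $C^{k+1}$ on any interval, and
\item[(W2)] for every $\lambda>0$ and every nonconstant equilibrium with
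$|u|\le R$, the differentials of the functions in $\cG_d$ have rank $q$ on a
dense subset of $\T$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:wild}
The wild functions form a residual subset of $\cF$.
\end{proposition}

This is proved in Appendix~\ref{app:wild}. In the next statement,
$(f,\lambda)=(f_0,\lambda_0)$ is fixed, and operators in $\xi$ are evaluated
at $\xi=0$.

\begin{theorem}[Transversality]\label{thm:trans}
Let $f_0$ be wild and $u_0$ nonconstant. Let $\sD$ be a constant coefficient
differential operator on $N$ whose highest-order part is a nonzero multiple of
one of the following:
\begin{itemize}
\item[(a)] $\partial_\phi$, where $0\ne\phi\in N_\sym$;
\item[(b)] $\partial_\phi^2$ or $\partial_\phi^4$, where $\phi\ne0$ has a
class;
\item[(c)] $\alpha_1\partial_{\phi_1}^2+\alpha_2\partial_{\phi_2}^2$, where
$\alpha_1\alpha_2\ne0$, and $\phi_1,\phi_2$ are linearly independent and each
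has a class;
\item[(d)] $\partial_\phi^3$, where $\phi\ne0$ has class $m$ and
$3m\in\Lambda$.
\end{itemize}
In cases (c) and (d) assume that $\Omega$ is nonresonant. Then
$\sD\int\chi(u_\xi)\ne0$ for some smooth $\chi$.
\end{theorem}

Write the highest-order part as $\sum_i\alpha_i\partial_{\phi_i}^n$, with
$\phi_i=\phi_i(x,0)\tau_i(y)$ and transverse eigenvalues $\eta_i$. In all four
cases the mean value $\epsilon_i$ of $\tau_i^n$ is positive, because
$\tau_i=1$ when $n$ is odd. Moreover, $\eta_1=\eta_2$ implies $\tau_1=\tau_2$.
The analytic content of the theorem is the following statement, which we prove
in Section~\ref{sec:level}.

\begin{proposition}\label{prop:tensor}
In this situation, suppose that $\sD\int\chi(u_\xi)=0$ for all smooth $\chi$.
Then for every $\eta$,
\begin{equation}\label{tensor}
\sum_{i:\,\eta_i=\eta}\alpha_i\sum_\gamma(\phi_i\circ\gamma)^{\otimes n}=0 .
\end{equation}
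\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
We show that~\eqref{tensor} is impossible. In case (a) the inner sum is a
positive multiple of $\phi$. In case (b) it is a sum of even powers of nonzero
functions. The same argument covers (c) if $\eta_1\ne\eta_2$.

In the remaining cases the box is nonresonant and the $\phi_i$ are even, so it
suffices to sum over translations. Decompose a function with a class as
$\phi=\sum_\varrho\phi^\varrho$, according to the cosets $\varrho$ of its
$x$-frequencies modulo $\Lambda$. Translations act on these components by
distinct characters, and reflections permute them transitively.

In case (c), the two tensors $\sum_\gamma(\phi_i\circ\gamma)^{\otimes2}$ would
be proportional, and would have the same range. Thus $\phi_2$ would be a
combination of the $\phi_1^\varrho$. Being even, it would be a multiple of
$\phi_1$. In case (d), the sum is a positive multiple of
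\[
\sum_{\varrho_1+\varrho_2+\varrho_3=0}
\phi^{\varrho_1}\otimes\phi^{\varrho_2}\otimes\phi^{\varrho_3}.
\]
These terms are linearly independent, and the one with all $\varrho_i$ equal
to $m+\Lambda$ is present.
\end{proof}

\section{Results}\label{sec:results}

We first name the bifurcations which can occur. Let $\Omega$ be nonresonant.
If $N$ is spanned by $\phi$, put
$b(\lambda,s)=\partial_s\cE(f,\lambda,s\phi)$.

\begin{definition}[Standard bifurcation points]\label{def:standard}
A degenerate equilibrium is \emph{standard} if $N$ is spanned by one function
$\phi$, of class $m$, and one of the following holds at that point.
\begin{itemize}
\item[(a)] \emph{Saddle-node:} $m\in\Lambda$ and $b_\lambda b_{ss}\ne0$.
\item[(b)] \emph{Transcritical:} $m\notin\Lambda$, $3m\in\Lambda$, and
$b_{\lambda s}b_{ss}\ne0$.
\item[(c)] \emph{Pitchfork:} $3m\notin\Lambda$, $b_{ss}=0$, and
$b_{\lambda s}b_{sss}\ne0$.
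\end{itemize}
\end{definition}

In (b) and (c) the operator $L$ is invertible on $X_\sym$. Hence there is a
branch of symmetric equilibria, and $b(\lambda,0)=0$ by (R4). It is crossed by
exactly one other branch $\lambda=\ell(s)$, which leaves $X_\sym$. One has
$\ell'(0)\ne0$ in (b), and $\ell'(0)=0\ne\ell''(0)$ in (c). These conditions
do not depend on the choice of reduction~\cite{GS}.

We give $C^\infty(\R)$ the topology of locally uniform convergence of all
derivatives.

\begin{theorem}[Classification of generic bifurcations]\label{thm:main}
Let $\Omega$ be a nonresonant box of any dimension $d\ge1$, and
consider~\eqref{ok} or~\eqref{rd}. For every $R>1$ there is an open and dense
set of $f\in C^\infty(\R)$ for which the degenerate equilibria with $|u|\le R$
and $1/R\le\lambda\le R$ are finite in number and all standard. Consequently,
for a residual set of $f$ every degenerate equilibrium with $\lambda>0$ is
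standard.
\end{theorem}

Each of these open sets contains polynomials arbitrarily close to any given
nonlinearity.

\begin{corollary}[Completeness of the extended system]
For $f$ in this residual set, every branch point satisfies the hypotheses
of~\cite[Theorem~2.4]{BSW}, with $X_\sym$ as above. It is therefore a
nondegenerate zero of the extended system in~\cite[Theorem~2.5]{BSW}.
\end{corollary}

\begin{proof}
A branch point is of type (b) or (c). Its kernel is one-dimensional and not in
$X_\sym$, the operator $L$ is Fredholm of index zero on both spaces, and the
nondegeneracy condition of~\cite{BSW} is $b_{\lambda s}\ne0$.
\end{proof}

The type rule agrees with the Ohta--Kawasaki points A, B, C, D validated
in~\cite{BSW}. The symmetry lattices used there have index $2$, $3$, $6$, and
$4$. Only B and C admit a class of order three, and these are exactly the
transcritical points.

Nonresonance cannot be dropped from Theorem~\ref{thm:main}, since on a square
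even the constant state has double kernels. For a fixed parameter value it is
not needed. The next result extends the theorem of Brunovsk\'y and
Chow~\cite{BC} for Neumann conditions to boxes of any dimension.

\begin{theorem}[Generic hyperbolicity]\label{thm:hyp}
Let $\Omega$ be any box, and fix $\lambda>0$ and $R>1$. For an open and dense
set of $f\in C^\infty(\R)$, all equilibria of~\eqref{ok}, respectively
of~\eqref{rd}, with $|u|\le R$ are nondegenerate.
\end{theorem}

\begin{remark}
These theorems do not decide whether a prescribed nonlinearity, such as
$u-u^3$, is generic. That remains a task for validated computation. Our proof
also uses the variational structure, and does not cover the cross-diffusion
system treated in~\cite{BSW}.
\end{remark}

\section{Level set techniques}\label{sec:level}

This section proves Proposition~\ref{prop:tensor}. We assume its hypotheses,
write $u=u_0$, and absorb $\lambda$ into $f$ and $\sigma$. The plan is to
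derive many more integrals annihilated by $\sD$, until they can be localized
at a single symmetry orbit.

\subsection{Exploiting roughness}

For $c\in I$ and small $\xi$, the set $\Sigma=\Sigma_{c,\xi}=\{u_\xi=c\}$ is a
compact hypersurface of $\T$. \emph{In this section $\nabla$, $\Delta$, and
$d$ act on $\Sigma$, and ambient operators carry a bar.} Put
\[
g=|\bar\nabla u_\xi|,\qquad p=g^2/2,\qquad P=p+F(c),\qquad
\nu=\bar\nabla u_\xi/g .
\]
Let $A=\nabla\nu$ be the second fundamental form and $H$ its trace. Motion
with normal speed $1/g$ carries level sets to level sets. Since
$\bar\Delta u=u_{\nu\nu}+Hg$, along this motion one has
\begin{equation}\label{flow}
\dot p=V-f(c)-Hg .
\end{equation}

\begin{lemma}[Regularity along level sets]\label{lem:reg}
Write $\Sigma_{c,\xi}$ locally as a graph $x_1=h(x',c,\xi)$. As functions of
$(x',c,\xi)$, the quantities $h$, $V$, and $P$ have derivatives of all orders
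in $x'$ and of order up to four in $\xi$. Each of these has $k+2$ jointly
continuous derivatives in $c$. The same regularity in $(x',c)$ holds for the
first variations of $h$ and $P$ generated by any solution of~\eqref{linear}.
\end{lemma}

The proof is in Appendix~\ref{app:reg}. By (W1), the function $F$ is nowhere
of class $C^{k+2}$. Thus $p=P-F(c)$ is less regular than the other quantities,
and we use this as follows.

\begin{lemma}[Splitting]\label{lem:split}
Let $\Phi(c,t)$ be of class $C^{k+2}$, with $\Phi(c,F(c))=0$ on an interval.
Then $\Phi_t(c,F(c))=0$ there. If all $t$-derivatives of $\Phi$ are of class
$C^{k+2}$ and $\Phi$ is analytic in $t$, then $\Phi(c,\cdot)$ vanishes
identically.
\end{lemma}

\begin{proof}
Near a point where $\Phi_t\ne0$, the implicit function theorem would make $F$
of class $C^{k+2}$. The second claim follows by iteration.
\end{proof}

\subsection{Generating annihilated integrals}

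A \emph{local invariant} is a polynomial in complete contractions of covariant
derivatives of $A$, $p$, and $V$. It is a \emph{shape invariant} if only $A$
enters. Consider integrals $J=\int_\Sigma Q\,dS$, where $Q$ is a smooth
function of $p>0$ and of finitely many local invariants. Let $\cI$ be the
space of those with
\[
\sD J(\Sigma_{c,\xi})=0\qquad\mbox{for all }c\in I,
\]
and let $\cI_0$ be the subspace in which $V$ does not enter.

For a shape invariant $\theta$, let $\theta'[a]$ be its rate of change when
$\Sigma$ moves with normal speed $a$. For example,
$H'[a]=-\Delta a-|A|^2a$. A pair $(a,w)$ acts on integrals not involving $V$,
as the derivative along the motion with normal speed $a$ and $\dot p=w$.
Define
\[
B_\theta=(0,\theta),\qquad Y_G=\bigl(G'(p),-HG(p)\bigr).
\]
For a shape invariant $\theta$, the commutator $[B_\theta,(a,w)]$ equals
$(B_\theta a,\,B_\theta w-\theta'[a])$. By induction,
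\begin{equation}\label{ad}
(\operatorname{ad}B_\theta)^jY_G=\Bigl(\theta^jG^{(j+1)}(p),\
-H\theta^jG^{(j)}(p)-j\,\theta'\bigl[\theta^{j-1}G^{(j)}(p)\bigr]\Bigr).
\end{equation}

\begin{lemma}\label{lem:YG}
For every smooth $G$ one has $\int G(p)\,dS\in\cI_0$ and
$Y_G\cI_0\subset\cI_0$.
\end{lemma}

\begin{proof}
Given $J\in\cI$, replace $p$ by $P-t$ in $\sD J$ to obtain a function
$\Phi(c,t)$. Lemmas~\ref{lem:reg} and~\ref{lem:split} give $B_1J\in\cI$, where
$B_1$ differentiates with respect to the undifferentiated argument $p$.

Regard $g=\sqrt{2p}$ as a function of $p$. For $J\in\cI_0$,
equation~\eqref{flow} gives
\[
0=\frac{d}{dc}\,\sD J=\sD(Y_g+B_V)J-f(c)\,\sD B_1J .
\]
Hence $Y_g+B_V$ maps $\cI_0$ into $\cI$. Its commutator with $B_1$ is
$Y_{g'}$, which therefore preserves $\cI_0$. Further commutators with $B_1$
give the same for $Y_{g^{(j)}}$, for all $j\ge1$.

By the coarea formula, the hypothesis on $\sD$ says that
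$\int g'(p)\,dS=\int g^{-1}dS$ lies in $\cI_0$. Applying $B_1$ gives
$\int g^{(j)}(p)\,dS\in\cI_0$ for all $j\ge1$. These derivatives span
$p^{-1/2}\R[1/p]$, which is dense in $C^\infty$ on compact subsets of
$(0,\infty)$. Both claims follow by continuity.
\end{proof}

Let $\cB$ be the linear space of shape invariants $\theta$ with
$B_\theta\cI_0\subset\cI_0$. It contains $H$, because $B_H=-Y_1$. Since
\[
B_{\vartheta_1}\cdots B_{\vartheta_l}\int G(p)\,dS
=\int G^{(l)}(p)\,\vartheta_1\cdots\vartheta_l\,dS,
\]
polynomial approximation shows that
\begin{equation}\label{algebra}
\int Q(p,\vartheta_1,\dots,\vartheta_l)\,dS\in\cI_0
\qquad\mbox{for all smooth $Q$ and all }\vartheta_i\in\cB .
\end{equation}
Fix a point $z$ of a level set of $u$. We call a quantity \emph{admissible at
$z$} if it equals a fixed smooth function of some
$\vartheta_1,\dots,\vartheta_l\in\cB$, on every hypersurface, wherever the
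$\vartheta_i$ are close to their values at $z$.

\begin{lemma}\label{lem:adm}
If $\nabla H(z)\ne0$, then the quantities admissible at $z$ are closed under
$\Delta$, under $\theta\mapsto\theta'[1]$, and under
$(\theta,\vartheta)\mapsto\nabla\theta\cdot\nabla\vartheta$.
\end{lemma}

\begin{proof}
By the chain rule it suffices to apply these operations to elements of $\cB$.
Taking $G=p^j/j!$ in~\eqref{ad} shows that
$H\theta^j+j\theta'[\theta^{j-1}]\in\cB$ for $\theta\in\cB$. Polarizing, we
obtain for $\theta,\vartheta\in\cB$ and every polynomial $S$ that
\begin{equation}\label{closure}
HS(\vartheta)\theta+\theta'[S(\vartheta)]+\vartheta'[S'(\vartheta)\theta]
\in\cB .
\end{equation}
The choice $S=1$ shows that $\theta'[1]$ is admissible.

Next, \eqref{closure} shows that $\cB$ contains the sequence
\[
H_1=H,\qquad H_{l+1}=H^2H_l+H_l'[H]+H'[H_l].
\]
Give $\nabla^jA$ the weight $j+1$. By induction, $H_l$ is $(-2\Delta)^{l-1}H$
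plus contractions of weight $2l-1$ with at least three factors. These contain
at most $2l-4$ derivatives of $A$. Hence the operator $H_l'$ is a nonzero
multiple of $\Delta^l$, up to terms of order at most $2l-2$.

Fix $\vartheta\in\cB$ and choose $l$ so large that $\vartheta'$ has order less
than $2l-2$. Use~\eqref{closure} with $\theta=H_l$ and
$S=e^{\omega\vartheta}$, understood as a power series in $\omega$, and
multiply by $e^{-\omega\vartheta}$. The result is a polynomial in $\omega$
whose coefficients are polynomials in elements of $\cB$. With
$W=|\nabla\vartheta|^2$, its two leading coefficients are nonzero multiples of
\[
W^l\qquad\mbox{and}\qquad
W^{l-1}\Delta\vartheta+(l-1)W^{l-2}\,\nabla\vartheta\cdot\nabla W .
\]
If $\nabla\vartheta(z)\ne0$, the first shows that $W$ is admissible. This
applies to every small perturbation of $H$ within $\cB$. By polarization, all
products $\nabla\theta\cdot\nabla\vartheta$ are admissible. The second
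coefficient now shows that $\Delta\vartheta$ is admissible when
$\nabla\vartheta(z)\ne0$, and by linearity for all $\vartheta\in\cB$.
\end{proof}

\subsection{Shape invariants as coordinates}

Let $\cD$ be the smallest algebra of shape invariants which contains $H$ and
is closed under $\Delta$ and $\theta\mapsto\theta'[1]$. With $\theta$ and
$\vartheta$ it contains $\nabla\theta\cdot\nabla\vartheta$, and also
\[
2A(\nabla\theta,\nabla\vartheta)=\nabla\theta'[1]\cdot\nabla\vartheta
+\nabla\theta\cdot\nabla\vartheta'[1]-(\nabla\theta\cdot\nabla\vartheta)'[1].
\]
By Lemma~\ref{lem:adm}, all of $\cD$ is admissible wherever $\nabla H\ne0$.

\begin{lemma}\label{lem:D}
If $a$ is a smooth function of finitely many elements of $\cD$ on some piece
of hypersurface, then so is $\theta'[a]$, for every $\theta\in\cD$.
\end{lemma}

\begin{proof}
Let $\rho$ be the signed distance to the hypersurface, and extend shape
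invariants by evaluating them on the level sets of $\rho$. Then
$\theta'[1]=\partial_\rho\theta$, $H=\bar\Delta\rho$, and
$\bar\Delta=\Delta+\partial_\rho^2+H\partial_\rho$. So the algebra $\cD[\rho]$
is exactly the algebra generated from $\rho$ by products and $\bar\Delta$.
Under motion with speed $a$, the function $\rho$ changes at the rate
$-\tilde a$, where $\tilde a$ extends $a$ constantly along normals. To any
given order, $\tilde a$ agrees with a partial sum of
$\sum_j(-\rho)^j\partial_\rho^ja/j!$. Differentiate the expression for
$\theta$ in terms of $\rho$, and add $a\,\partial_\rho\theta$ for the motion
of the point. The result is a smooth function of elements of $\cD[\rho]$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $q\ge2$. On an open and dense subset of $u^{-1}(I)$ one has
$\nabla p\ne0$ and $\nabla H\ne0$, and $\cD$ has rank $q-1$ along the level
sets.
\end{lemma}

\begin{proof}
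If $\nabla p=0$ on an open set, every element of $\cG_d$ is locally a function
of $u$ there. This contradicts (W2).

Next let $\theta_1,\dots,\theta_r\in\cD$ and $\theta_*=\Delta^{l-1}H$, where
$2l$ exceeds the orders of the $\theta_i'$. We claim that on any open set,
\begin{equation}\label{wedge}
\Xi:=d\theta_*\wedge d\theta_1\wedge\dots\wedge d\theta_r\equiv0
\quad\Longrightarrow\quad
dp\wedge d\theta_1\wedge\dots\wedge d\theta_r\equiv0 .
\end{equation}
Indeed, differentiating along the level set motion gives $\Xi'[1/g]=0$. Apply
Lemma~\ref{lem:split} at fixed $x'$, with $p$ replaced by $P-t$. It yields
$\Xi'[(p+t)^{-1/2}]=0$ for all small $t$. The finite jets of these functions
of $p$ span all jets, so $\Xi'[G(p)]=0$ for every $G$. For $G=e^{\omega p}$,
the coefficient of $\omega^{2l+1}e^{\omega p}$ is
$-|\nabla p|^{2l}dp\wedge d\theta_1\wedge\dots\wedge d\theta_r$. This
proves~\eqref{wedge}. The case $r=0$, $l=1$ shows that $\nabla H$ cannot
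vanish on an open set.

Now take any open set. Let $r$ be the maximal rank of $\cD$ on it, attained by
$\theta_1,\dots,\theta_r$ near some point. Call a function \emph{basic} if it
is locally constant on the fibers of $\Psi=(u,\theta_1,\dots,\theta_r)$. All
elements of $\cD$ are basic, and so is $p$ by~\eqref{wedge}. By
Lemma~\ref{lem:D}, so are the functions $\dot\theta_i=\theta_i'[1/g]$. The
ambient Gram matrix of $\Psi$ has the entries
\begin{equation}\label{gram}
g^2,\qquad g^2\dot\theta_i,\qquad
\nabla\theta_i\cdot\nabla\theta_j+g^2\dot\theta_i\dot\theta_j ,
\end{equation}
and is thus basic. Hence all of $\cG_d$ is basic, and (W2) gives $r\ge q-1$.
The reverse inequality is clear.
\end{proof}

Shape invariants see only the displacement of a level set. The next lemma
shows that this is enough.

\begin{lemma}[Observability]\label{lem:obs}
Let $q\ge2$, and let $\cN'$ be a finite-dimensional space of solutions
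of~\eqref{linear} on $\R^d$. For a residual set of $c\in I$, no nonzero
element of $\cN'$ vanishes on an open piece of $\{u=c\}$.
\end{lemma}

\begin{proof}
Work in one of countably many graph charts, with $x'$ in a ball. Let
$\delta h[\psi]=-h_c\psi$ and $\delta p[\psi]$ be the variations generated by
$\psi$. Put $K(c)=\{\psi\in\cN':\delta h[\psi](\cdot,c)=0\}$. Its dimension is
locally constant on an open dense set of levels. It suffices to show that
$K(c)=\{0\}$ on each interval where the dimension is constant.

There $K(c)$ is a bundle of class $C^{k+2}$. Let $\psi_c$ be a section of this
class, and put $w=(1+|\nabla'h|^2)^{1/2}$. We may assume $h_c=w(2p)^{-1/2}$.
Differentiating $\delta h[\psi_c]=0$ in $c$ gives
\begin{equation}\label{section}
\delta h[\partial_c\psi_c]=w\,(2p)^{-3/2}\,\delta p[\psi_c],
\end{equation}
where $\partial_c\psi_c\in\cN'$ is the derivative of the section. So for
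$t=F(c)$ the function $w(P-t)^{-3/2}\delta p[\psi_c]$ of $x'$ lies in the
finite-dimensional space $\delta h[\cN'](\cdot,c)$. Locally in $c$, this is
expressed by the vanishing of determinants of point values. By
Lemma~\ref{lem:split}, the inclusion holds for all $t$ near $F(c)$.

Suppose $\delta p[\psi_c]\ne0$ somewhere. By Lemma~\ref{lem:rank} this happens
at a point with $\nabla p\ne0$. At that level, the functions just considered
span an infinite-dimensional space, a contradiction. Thus~\eqref{section}
gives $\partial_c\psi_c\in K(c)$ for every section, and $K(c)$ is independent
of $c$. Its elements vanish on an open subset of $\R^d$, hence identically.
\end{proof}

Let $\cN$ be the span of the functions $\phi_i\circ\gamma$. For the next two
subsections we record that
\begin{equation}\label{killing}
\mbox{if $X$ is a Killing field of $\R^q$ and }X\cdot\bar\nabla u\in\cN,
\mbox{ then }X\cdot\bar\nabla u=0 .
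\end{equation}
Indeed, write $X=Mx+b$. Boundedness and periodicity force
$Mv\cdot\bar\nabla u=0$ for every period $v$, so $M=0$. By parity, each
$\phi_i$ is orthogonal in the mean to all first derivatives of $u$. Their span
is $\Gamma$-invariant, so the same is true of $\cN$.

\subsection{Equilibria depending on several variables}

We now prove Proposition~\ref{prop:tensor} for $q\ge2$.

\paragraph{Separating the sheets.}
By Lemma~\ref{lem:rank} there are $\theta_1,\dots,\theta_{q-1}\in\cD$ for
which $\Psi=(u,\theta_1,\dots,\theta_{q-1})$ is a local diffeomorphism in $x$
on an open set where $\nabla H\ne0$. By Sard's theorem, the image of this set
contains a ball $O$ of regular values of $\Psi$ on $u^{-1}(I)$. The preimage
of $O$ in the $x$-torus consists of finitely many sheets. After shrinking $O$,
one of them lies in the above open set, and we call it the first sheet.

On each sheet regard
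\begin{equation}\label{data}
p,\qquad\nabla\theta_i\cdot\nabla\theta_j,\qquad
A(\nabla\theta_i,\nabla\theta_j)
\end{equation}
as functions on $O$. Shrinking again, we may assume that these data agree with
those of the first sheet either everywhere or nowhere. If they agree, Bonnet's
theorem shows that corresponding level sets are congruent, with the same $p$.
Then the $\dot\theta_i$ agree too, and so do the Gram matrices~\eqref{gram}.
The map between the two sheets is therefore a Euclidean motion preserving $u$
locally. By unique continuation it lies in $\Gamma$. Thus the sheets with the
same data as the first are exactly its images under the cosets $\gamma$.
Distinct cosets give distinct sheets, since $\Psi$ is a local diffeomorphism.

\paragraph{Localizing.}
Let $\cN'$ be spanned by $\cN$ and the functions $X\cdot\bar\nabla u$, for
Killing fields $X$ of $\R^q$. Fix a level $c$ occurring in $O$ for which
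Lemma~\ref{lem:obs} applies. Let $\vartheta$ be $H$ or one of the shape
invariants in~\eqref{data}. On the first sheet at this level it equals a
smooth function $\Phi(\theta_1,\dots,\theta_{q-1})$. Let $\cZ_0$ be the finite
set of these differences $\vartheta-\Phi(\theta)$. Let $\cZ$ be obtained from
$\cZ_0$ by repeatedly applying $\Delta$ and the operators
$\nabla\theta_i\cdot\nabla$.

Each $Z\in\cZ$ vanishes on this piece of $\Sigma_{c,0}$, and is admissible at
its points. Put
\[
\ell_Z(\psi)=Z'[-\psi/g].
\]
Since $Z$ vanishes on the unperturbed hypersurface,
\begin{equation}\label{commute}
\ell_{\Delta Z}=\Delta\ell_Z,\qquad
\ell_{\nabla\theta_i\cdot\nabla Z}=\nabla\theta_i\cdot\nabla\ell_Z .
\end{equation}
By Euclidean invariance in $y$, the operator $\ell_Z$ involves $y$-derivatives
only through $\Delta_y$. It therefore preserves the factors $\tau_i(y)$.

Take a point $z$ of the piece and $Z_1,\dots,Z_n\in\cZ$. Multiply
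$Z_1\cdots Z_n$ by a cutoff which equals one when $p$ and all invariants
involved are near their values at $z$, and which removes the sheets with
different data. Multiply further by an arbitrary function of $\theta$ with
small support. By~\eqref{algebra}, the integral of this product lies in
$\cI_0$. It vanishes to order $n$ at $\xi=0$, so only the highest-order part
of $\sD$ contributes. Integrating over $y$, and using that the last factor is
arbitrary, we obtain
\begin{equation}\label{point}
\sum_i\alpha_i\epsilon_i\sum_\gamma\,\prod_{j=1}^n
\ell_{Z_j}(\phi_i\circ\gamma)(z,0)=0 .
\end{equation}
It remains to choose $z$ so that the functionals $\ell_Z(\cdot)(z,0)$ separate
the points of $\cN$. They then span its dual, and~\eqref{point}
gives~\eqref{tensor}, since $\cN$ is a direct sum over the transverse
eigenvalues.

\paragraph{Separating the kernel functions.}
For any finite-dimensional space of smooth functions there is a point at which
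vanishing to infinite order implies vanishing nearby. To see this, take an
open set on which the subspace of elements vanishing to infinite order has
minimal dimension. Locally these subspaces are cut out by a finite jet and
form a smooth bundle. Derivatives of its sections are again sections, so the
bundle is constant. We choose $z$ in this way for the functions
$\ell_Z(\psi)(\cdot,0)$ with $Z\in\cZ_0$ and $\psi\in\cN$.

Suppose $\ell_Z(\psi)(z,0)=0$ for all $Z\in\cZ$. The $\nabla\theta_i$ span the
$x$-directions tangent to $\Sigma$. So by~\eqref{commute}, all tangential
$x$-derivatives of all $\Delta_y^j\ell_Z(\psi)$ vanish at $(z,0)$. We may
therefore treat the components of $\psi$ with different $\eta$ separately, and
for each of them $\ell_Z(\psi)=0$ near $z$ for all $Z\in\cZ_0$.

For fixed $y$, this says that both fundamental forms of the slice of $\Sigma$
in $\R^q$, written in the coordinates $\theta$, have vanishing first
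variation. Here $y$-derivatives of the $\theta_i$ contribute only at second
order. By the infinitesimal form of Bonnet's theorem, the slice moves rigidly.
Thus $\psi+X\cdot\bar\nabla u=0$ on a piece of it, for some Killing field $X$.
The mean curvature of the slice is then unchanged, so for
$Z=H-\Phi(\theta)$ we get
\[
0=\ell_Z(\psi)=\Delta_y(\psi/g)=-\eta\,\psi/g .
\]
If $\eta\ne0$, then $\psi$ vanishes on a piece of $\Sigma$, and $\psi=0$ by
Lemma~\ref{lem:obs}. If $\eta=0$, the same lemma gives
$\psi=-X\cdot\bar\nabla u$, and $\psi=0$ by~\eqref{killing}. This completes
the case $q\ge2$.

\subsection{Equilibria depending on one variable}

Now let $q=1$, so that the level sets are unions of hyperplanes. Choose one of
them on which $u'=g>0$. After shrinking $I$, the value of $p$ on any other one
agrees with that on the first for all $c$ or for none. If it agrees, $u$
solves the same equation $|u'|=\sqrt{2p(u)}$ near both. The two hyperplanes
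are then related by an element of $\Gamma$.

For a solution $(\psi(x),\psi_V(x))\tau(y)$ of~\eqref{linear} with transverse
eigenvalue $\eta$, define on the first hyperplane
\[
z_1=g\psi'-u''\psi,\quad z_2=\eta\psi/g,\quad
z_3=\psi_V-V'\psi/g,\quad z_4=\psi_V'-V''\psi/g .
\]
Primes denote $x$-derivatives, and $z_1\tau$ is the variation of $p$. With a
dot for $d/dc=g^{-1}d/dx$, equations~\eqref{system} and~\eqref{linear} give
\begin{equation}\label{ode}
\begin{aligned}
\dot z_1&=z_3+gz_2, &\qquad \dot z_3&=g^{-1}z_4-g^{-3}V'z_1,\\
\dot z_2&=\eta g^{-3}z_1, &
\dot z_4&=g^{-1}(\eta z_3+V'z_2)-g^{-3}V''z_1 .
\end{aligned}
\end{equation}
As $g$ is of class $C^{k+1}$ in $c$, the $z_j$, $V'$, and $V''$ are of class
$C^{k+2}$. For a form $S$ of degree $n$ in $z$, put
\[
\langle S\rangle=\sum_i\alpha_i\epsilon_i\sum_\gamma S(z[\phi_i\circ\gamma]).
\]
Apply Lemma~\ref{lem:YG} to a function $G$ which equals $(p-p_*)^n$ near the
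value $p_*$ on the first hyperplane, and vanishes near the other values. This
gives $\langle z_1^n\rangle=0$ for all $c$.

Whenever $\langle S\rangle\equiv0$, differentiation by~\eqref{ode} yields a
vanishing Laurent polynomial in $g=\sqrt{2(P-F(c))}$ with coefficients of
class $C^{k+2}$. By Lemma~\ref{lem:split}, each coefficient vanishes. Those of
$g^0$ and $g^1$ are $\langle z_3\partial_1S\rangle$ and
$\langle z_2\partial_1S\rangle$. Hence $\langle S\rangle=0$ for all forms in
$z_1,z_2,z_3$.

If $n=2$, the coefficient of $g^{-3}$ for $S=z_1z_2$ is
$\sum_i\alpha_i\epsilon_i\eta_i\sum_\gamma z_1[\phi_i\circ\gamma]^2$. So if
$\eta_1\ne\eta_2$, the identity $\langle z_1^2\rangle=0$ holds for each $i$
separately. We may thus assume that only one $\eta$ occurs. The coefficient of
$g^{-1}$ gives
\[
\langle z_4\partial_3S\rangle
+\langle(\eta z_3+V'z_2)\partial_4S\rangle=0 .
\]
By induction on the degree in $z_4$, we get $\langle S\rangle=0$ for all $S$.

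Finally, $z_1,\dots,z_4$ separate the points of $\cN$. If they vanish and
$\eta\ne0$, then $(\psi,\psi_V)$ has zero initial data. If $\eta=0$, it has
the initial data of a multiple of $(u',V')$, and~\eqref{killing} applies. This
proves~\eqref{tensor}, and with it Proposition~\ref{prop:tensor}.\qed

\section{Determining the bifurcation type}\label{sec:type}

We now deduce the theorems of Section~\ref{sec:results}. Except in the last
subsection, $\Omega$ is nonresonant.

\subsection{The selection rule}

The following observation is the elementary half of the type rule. It contains
the pitchfork arguments of~\cite[Section~5.1]{BSW} for the Ohta--Kawasaki
equation.

\begin{lemma}\label{lem:rule}
If the kernel is spanned by a function $\phi$ of class $m$, and
$3m\notin\Lambda$, then $b_{ss}=0$.
\end{lemma}

\begin{proof}
One has $b_{ss}=-\lambda\int f''(u)\phi^3$, and $f''(u)$ has spectrum in
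$\Lambda$. If the integral is nonzero, a sum of three sign changes of $m$ lies
in $\Lambda$. Its coordinates are $\pm m_l$ or $\pm3m_l$. By sign invariance,
$(3m',m'')\in\Lambda$ for some splitting $m=(m',m'')$ of the coordinates.
Then $(3m',-m'')\in\Lambda$, so $(0,2m'')\in\Lambda$. Adding gives
$3m\in\Lambda$.
\end{proof}

\subsection{Nonconstant equilibria}\label{sec:nonconstant}

We use the parametric form of Smale's theorem~\cite{Smale}. Let $\Phi$ be a
$C^1$ submersion from an open subset of $\cF\times\R^i$ to $\R^j$, with
$i\le j$. Then zero is a regular value of $\Phi(f,\cdot)$ for a residual set
of $f$. If $i<j$, this means that there are no zeros.

Sort the triples $(f,\lambda,u)$ with wild $f$ and degenerate nonconstant $u$
by the lattice $\Lambda$, by $\dim N$, and by the class of the kernel if
$\dim N=1$. There are countably many types, and each is a separable metric
space. It is therefore enough to show that each triple has a neighborhood in
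which, for residual $f$, all triples of the same type are standard.

Form the reduced energy at such a triple. By (R1) and (R4), nearby triples of
the same type have $\xi\in N_\sym$, and both $D_\xi\cE$ and $D_\xi^2\cE$
vanish at them. We consider maps $\Phi(f,\lambda,\xi)$, for $\xi\in N_\sym$,
whose components are the first derivatives of $\cE$ along $N_\sym$ together
with the higher derivatives listed below. In each case, every nontrivial
combination of the components is of the form $\sD\cE$ with $\sD$ as in
Theorem~\ref{thm:trans}. By (R2), the derivative $D_f\Phi$ is onto at the base
point, so $\Phi$ is a submersion nearby.

\paragraph{Case $\dim N\ge2$.}
Choose independent $\phi_1,\phi_2\in N$, each with a class, and add
$\partial_{\phi_1}^2\cE$ and $\partial_{\phi_2}^2\cE$. This gives
$\dim N_\sym+2$ equations in $\dim N_\sym+1$ unknowns $(\lambda,\xi)$. For
residual $f$ there are no such triples.

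\paragraph{Case $\dim N=1$ and $m\in\Lambda$.}
Take $\Phi=(b,b_s)$. At a zero, its Jacobian with respect to $(\lambda,s)$ is
$b_\lambda b_{ss}$. For residual $f$ this is nonzero, and we have a
saddle-node.

\paragraph{Case $\dim N=1$ and $m\notin\Lambda$.}
Here $N_\sym=\{0\}$, and the only unknown is $\lambda$. Taking $\Phi=b_s$
shows that $b_{\lambda s}\ne0$ at all zeros, for residual $f$. If
$3m\in\Lambda$, the choice $\Phi=(b_s,b_{ss})$ shows that generically
$b_{ss}\ne0$ at these zeros. If $3m\notin\Lambda$, then $b_{ss}=0$ by
Lemma~\ref{lem:rule}, and $\Phi=(b_s,b_{sss})$ shows that generically
$b_{sss}\ne0$.

\subsection{Constant equilibria}

For~\eqref{ok} the only constant equilibrium is $u=\mu$. For~\eqref{rd} the
constant equilibria are the zeros of $f$, which are generically simple and
finite in number. Here $\Lambda=\{0\}$. A cosine mode $\phi$ with
$-\Delta\phi=\kappa\phi$ and $\kappa>0$ is in the kernel exactly if
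\[
\kappa-\lambda f'(u)+\lambda\sigma/\kappa=0 .
\]
At a root, the $\lambda$-derivative of the left side is $-\kappa/\lambda$, so
$b_{\lambda s}\ne0$. By nonresonance, $\kappa$ determines the mode. Two modes
can be critical together only if $\sigma>0$ and
$f'(u)=\sigma(1/\kappa_1+1/\kappa_2)$. Finally, $b_{sss}$ is
$-\lambda f'''(u)\int\phi^4$ plus terms determined by $f'(u)$ and $f''(u)$.
Thus all these points are standard pitchforks, provided that $(f',f'',f''')$
avoids countably many hypersurfaces at each constant equilibrium. This is a
residual condition.

\subsection{Passing to smooth nonlinearities}\label{sec:open}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:wild} and the last two subsections, all degenerate
equilibria with $|u|\le R$ are standard for a dense set of $f\in\cF$. We show
that this property is open once $\lambda$ is restricted to $[1/R,R]$. By
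elliptic regularity, these equilibria are compact as $f$ runs through a
convergent sequence. So it suffices to show that all degenerate equilibria
near a standard one, for nearby $f$, are standard.

First note that an element of $X_\sym$ close to $u_0$ has the same Fourier
lattice, because finitely many nonzero coefficients generate $\Lambda$. Near a
saddle-node the whole reduction takes place in $X_\sym$, and the inequality
$b_\lambda b_{ss}\ne0$ persists. In the other two cases the symmetric branch
$s=0$ persists. It carries exactly one degenerate point, whose kernel has the
same class. All other equilibria lie on a curve $\lambda=\ell(s)$, and one
with $s\ne0$ is degenerate only if $\ell'(s)=0$. In the transcritical case
$\ell'$ stays nonzero. In the pitchfork case $\ell''$ stays nonzero, while
$\ell'(0)=0$ by Lemma~\ref{lem:rule}. So there is no further degenerate point.

The property is thus open and dense in $C^k[-R-1,R+1]$ for every $k\ge d+20$.
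By smooth approximation it is open and dense in $C^\infty(\R)$. Standard points
are isolated among degenerate equilibria, so compactness gives finiteness.
Intersecting over integer $R$ gives the last statement.
\end{proof}

\subsection{Arbitrary boxes}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
We argue as in Section~\ref{sec:nonconstant}, with $\lambda$ fixed. The
countably many types are now given by $\Lambda$, $\Gamma$, and $\dim N$. Choose
a nonzero $\phi\in N$ with a class, and let $\Phi$ consist of the first
derivatives of $\cE$ along $N_\sym$ and of $\partial_\phi^2\cE$. Parts (a)
and (b) of Theorem~\ref{thm:trans} hold on every box, and make $\Phi$ a
submersion. There is one more equation than there are unknowns. So for
residual $f\in\cF$, no nonconstant equilibrium is degenerate. A constant one is
degenerate only if $f'(u)$ lies in a fixed countable set. Nondegeneracy is
open by compactness, and we pass to $C^\infty(\R)$ as in
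Section~\ref{sec:open}.
\end{proof}

\appendix
\section{Regularity along level sets}\label{app:reg}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $v(x',c,\xi)$ be the value of $V$ at the point $(h,x')$. By
Section~\ref{sec:reduction}, the pair $(h,v)$ is jointly of class $C^7$. Put
\[
M=h_c^2\,\Delta'-2h_c\,\nabla'h\cdot\nabla'\partial_c
+(1+|\nabla'h|^2)\,\partial_c^2,
\]
where primes refer to $x'$. By (R3), system~\eqref{system} becomes
\begin{equation}\label{hodo}
Mh=h_c^3\bigl(f(c)-v\bigr),\qquad
Mv=h_c^2\bigl(v_c(f(c)-v)-\sigma(c-\mu)\bigr).
\end{equation}
The operator $M$ is elliptic. The system is smooth in the unknowns and does
not depend explicitly on $x'$ or $\xi$. Differentiating up to four times in
$\xi$, and taking difference quotients in $x'$, therefore produces linear
elliptic systems in which $f$ is never differentiated. By induction, interior
Schauder estimates bound all these derivatives of $(h,v)$ in $C^{2,1/2}$,
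locally uniformly in $\xi$. By interpolation they depend continuously on $\xi$
in $C^2$.

Now solve~\eqref{hodo} for $h_{cc}$ and $v_{cc}$. If all the above derivatives
are of class $C^l$ in $c$, with $2\le l\le k+1$, this shows that they are of
class $C^{l+1}$. Hence they are of class $C^{k+2}$. Finally,
$p=(1+|\nabla'h|^2)/(2h_c^2)$, and the first equation gives
\[
\partial_cP=v+\nabla'\cdot(\nabla'h/h_c).
\]
The right side and its derivatives in $x'$ and $\xi$ are of class $C^{k+1}$ in
$c$, which proves the claim for $P$. A solution of~\eqref{linear} yields the
solution $(-h_c\psi,\ \psi_V-v_c\psi)$ of the linearization of~\eqref{hodo},
and the same argument applies to it.
\end{proof}

\section{Genericity of wild nonlinearities}\label{app:wild}

Condition (W2) is obtained by comparison with the analytic case.

\begin{lemma}\label{lem:analytic}
If $u$ is a nonconstant real analytic even function on $\T$, then $\cG_d$ has
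rank $q$ on an open and dense set.
\end{lemma}

\begin{proof}
Let $r_l$ be the maximal rank of $\cG_l$. By analyticity it is attained on an
open and dense set. Since $1=r_1\le r_2\le\dots\le q\le d$, it suffices to
show that $r_l=r_{l+1}=r$ implies $q\le r$.

Choose $r$ functions $\Psi=(\Psi_1,\dots,\Psi_r)$ from $\cG_l$ which are
independent on some open set. There $u$ and all
$\nabla\Psi_i\cdot\nabla\Psi_j$ are locally functions of $\Psi$. So $\Psi$ is
locally a Riemannian submersion, and lines orthogonal to a fiber project to
geodesics~\cite{ONeill}. Consequently, for small $v\in\R^r$ the value
$u(z+D\Psi(z)^Tv)$ does not change as $z$ moves along a connected piece of a
fiber. By analyticity this holds for all $v$. Summing over the frequencies
$\omega\in\R^d$ of $u$, we see that the almost periodic function
\begin{equation}\label{ap}
v\mapsto\sum_\omega\hat u_\omega\,e^{i\omega\cdot z}\,
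e^{iv\cdot D\Psi(z)\omega}
\end{equation}
is independent of $z$ along the fiber.

For distinct frequencies $\omega,\omega'$ of $u$, the function
$(\omega-\omega')\cdot\nabla u$ does not vanish identically. Choose a fiber
through a point where none of these countably many functions vanishes. The
same then holds on a residual subset of the fiber. On that subset
$D\Psi(z)(\omega-\omega')\ne0$, because $u$ is a function of $\Psi$. Hence each
$\hat u_\omega e^{i\omega\cdot z}$ is one of the countably many coefficients of
the fixed function~\eqref{ap}. By Baire's theorem and analyticity,
$e^{i\omega\cdot z}$ is constant along the fiber. All frequencies are thus
orthogonal to a space of dimension $d-r$, and $q\le r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wild}]
Condition (W1) is residual by the Banach--Mazurkiewicz theorem on nowhere
differentiable functions, applied to $f^{(k)}$. For (W2), fix an integer $l$,
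a ball with rational center and radius, and linearly independent frequencies
$\omega_1,\dots,\omega_j$. Consider the set of $f\in\cF$ which admit an
equilibrium with
\[
1/l\le\lambda\le l,\qquad|u|\le R,\qquad
|\hat u_{\omega_i}|\ge1/l\ \mbox{ for all }i,
\]
such that $\cG_d$ has rank less than $j$ throughout the ball. This set is
closed, since along a convergent sequence of nonlinearities the equilibria are
compact in $C^{d+1}$. For polynomial $f$ all equilibria are
analytic~\cite{Morrey}, so by Lemma~\ref{lem:analytic} the set contains no
polynomial. It is therefore nowhere dense. Every $f$ violating (W2) lies in
one of these countably many sets.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Aron} N.~Aronszajn. A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order.
\emph{J. Math. Pures Appl.} 36, 1957.
\bibitem{BSW} M.~Breden, E.~Sander, and T.~Wanner. Validation of symmetry
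induced bifurcation points in nonlinear diffusion problems. arXiv:2609.38629,
2026.
\bibitem{BC} P.~Brunovsk\'y and S.-N.~Chow. Generic properties of stationary
state solutions of reaction-diffusion equations. \emph{J. Differential
Equations} 53, 1984.
\bibitem{BP} P.~Brunovsk\'y and P.~Pol\'a\v cik. The Morse--Smale structure of
a generic reaction-diffusion equation in higher space dimension.
\emph{J. Differential Equations} 135, 1997.
\bibitem{BVF} P.-L.~Buono, L.~van Veen, and E.~Frawley. Hidden symmetry in a
Kuramoto--Sivashinsky initial-boundary value problem. arXiv:1612.05300, 2016.
\bibitem{Coron} J.-M.~Coron. Linearized control systems and applications to
smooth stabilization. \emph{SIAM J. Control Optim.} 32, 1994.
\bibitem{CGGKS} J.~D.~Crawford, M.~Golubitsky, M.~G.~M.~Gomes, E.~Knobloch,
and I.~Stewart. Boundary conditions as symmetry constraints. In
\emph{Singularity Theory and its Applications, Part II}. Springer, 1991.
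\bibitem{FMN} H.~Fujii, M.~Mimura, and Y.~Nishiura. A picture of the global
bifurcation diagram in ecological interacting and diffusing systems.
\emph{Physica D} 5, 1982.
\bibitem{GS} M.~Golubitsky and D.~G.~Schaeffer. \emph{Singularities and Groups
in Bifurcation Theory, Vol.~I}. Springer, 1985.
\bibitem{Henry} D.~Henry. \emph{Perturbation of the Boundary in Boundary-Value
Problems of Partial Differential Equations}. Cambridge University Press, 2005.
\bibitem{JR} R.~Joly and G.~Raugel. Generic hyperbolicity of equilibria and
periodic orbits of the parabolic equation on the circle. \emph{Trans. Amer.
Math. Soc.} 362, 2010.
\bibitem{LSW} J.-P.~Lessard, E.~Sander, and T.~Wanner. Rigorous continuation
of bifurcation points in the diblock copolymer equation. \emph{J. Comput.
Dyn.} 4, 2017.
\bibitem{MR} R.~Mendes and M.~Radeschi. Laplacian algebras, manifold
submetries, and the inverse invariant theory problem. \emph{Geom. Funct.
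Anal.} 30, 2020.
\bibitem{Meyer} K.~R.~Meyer. Generic bifurcation of periodic points.
\emph{Trans. Amer. Math. Soc.} 149, 1970.
\bibitem{Morrey} C.~B.~Morrey. On the analyticity of the solutions of analytic
non-linear elliptic systems of partial differential equations, I.
\emph{Amer. J. Math.} 80, 1958.
\bibitem{Nad} N.~Nadirashvili. On stationary solutions of two-dimensional
Euler equation. \emph{Arch. Ration. Mech. Anal.} 209, 2013.
\bibitem{ONeill} B.~O'Neill. Submersions and geodesics. \emph{Duke Math. J.}
34, 1967.
\bibitem{Pereira} A.~L.~Pereira. Generic hyperbolicity for scalar parabolic
equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123, 1993.
\bibitem{Polacik} P.~Pol\'a\v cik. Persistent saddle connections in a class of
reaction-diffusion equations. \emph{J. Differential Equations} 156, 1999.
\bibitem{RSW} P.~Rizzi, E.~Sander, and T.~Wanner. Cyclic symmetry induced
pitchfork bifurcations in the diblock copolymer model. \emph{Discrete Contin.
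Dyn. Syst. Ser. B} 29, 2024.
\bibitem{ST} J.-C.~Saut and R.~Temam. Generic properties of nonlinear boundary
value problems. \emph{Comm. Partial Differential Equations} 4, 1979.
\bibitem{Smale} S.~Smale. An infinite dimensional version of Sard's theorem.
\emph{Amer. J. Math.} 87, 1965.
\bibitem{SW} J.~Smoller and A.~Wasserman. Generic bifurcation of steady-state
solutions. \emph{J. Differential Equations} 52, 1984.
\bibitem{Sontag} E.~D.~Sontag. Universal nonsingular controls. \emph{Systems
Control Lett.} 19, 1992.
\bibitem{Wendl} C.~Wendl. Transversality and super-rigidity for multiply
covered holomorphic curves. \emph{Ann. of Math.} 198, 2023.
\end{thebibliography}
\end{document}
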